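\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Self-intersections and the vanishing of local $h$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geometric triangulations of a simplex with vanishing local $h$-polynomial were classified in dimensions 2 and 3 by de Moura, Gunther, Payne, Schuchardt, and Stapledon. We give a criterion that holds in every dimension, without regularity, and for each coefficient separately. For a triangulation of the $(d-1)$-simplex in general position and $s\le d/2$, the coefficient $\ell_s$ vanishes if and only if every interior face with at most $s$ vertices has zero self-intersection. In particular, local $h$-vectors of geometric triangulations have no internal zeros. The criterion examines stars of faces. We show that, in dimension 11, no criterion can examine only individual faces.
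\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$, and let $\Gamma$ be a geometric triangulation of the standard simplex $\Delta\subset\R^d$. For $U\subseteq[d]$, write $\Gamma_U$ for its restriction to the face with vertices $e_i$, $i\in U$. The local $h$-polynomial of $\Gamma$ is
\begin{equation}\label{eq:def}
\ell(\Gamma;z)=\ell_0+\ell_1z+\dots+\ell_dz^d=\sum_{U\subseteq[d]}(-1)^{d-|U|}h(\Gamma_U;z).
\end{equation}
Stanley showed that $\ell_j=\ell_{d-j}\ge0$, and that the $\ell_j$ are unimodal when $\Gamma$ is regular. He also asked which triangulations have $\ell(\Gamma;z)=0$ \cite[Problem~4.13]{Stanley92}.

De Moura, Gunther, Payne, Schuchardt, and Stapledon \cite{dMGPSS} answered this for $d\le4$. Such a triangulation arises by conical facet refinements from the trivial one or, when $d=3$, from the \emph{triforce}, the subdivision of a triangle along its three midlines. In higher dimensions they described the graph of interior edges when $\ell_1=\ell_2=0$. They also showed that, already for $d=5$, no finite list generates all examples by these refinements. We give a characterization of another kind, valid for all $d$.

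Represent each vertex $v$ of $\Gamma$ by a vector $a_v=(a_{v1},\dots,a_{vd})$ on the ray through $v$. The \emph{carrier} $\sigma(F)\subseteq[d]$ of a face $F$ is the union of the supports of its vertices, and $F$ is \emph{interior} if $\sigma(F)=[d]$. We say that $\Gamma$ is \emph{in general position} if the nonzero $a_{vi}$ are algebraically independent over $\Q$. This can always be arranged without changing the faces or their carriers.

For a facet $T$, let $\lambda_{T,v}(t)$, $v\in T$, be the coordinates of $t\in\R^d$ in the basis $(a_v)_{v\in T}$, and let $\det T$ be the determinant of this basis. If $x^\alpha=\prod_vx_v^{\alpha_v}$ is a monomial of degree $d$ whose support contains an interior face, then
\begin{equation}\label{eq:int}
\int x^\alpha=\sum_{T\supseteq\operatorname{supp}\alpha}\frac1{|\det T|}\prod_{v\in T}\lambda_{T,v}(t)^{\alpha_v-1}
\end{equation}
is independent of $t$. This is the usual formula for intersection numbers of divisors on a toric variety. Write $x_F=\prod_{v\in F}x_v$.

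\begin{definition}
An interior face $F$ has \emph{zero self-intersection} if $\int x^\alpha=0$ for every monomial $x^\alpha$ of degree $d$ that is divisible by $x_F^2$.
\end{definition}

\noindent This is a condition on the star of $F$. It holds, for example, when the closed star is a pyramid with apex in $F$ and base in a facet of $\Delta$ (Remark~\ref{rem:cone}).

Only a few monomials need to be tested. A \emph{selection} is a map $\varphi$ from $[d]$ to the vertices of $\Gamma$ such that $i\in\sigma(\varphi(i))$ for all $i$ and the image $F_\varphi$ is a face. This face is necessarily interior. The selection is \emph{repetitive} if it takes each of its values at least twice. Put $x^\varphi=\prod_ix_{\varphi(i)}$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a geometric triangulation of the $(d-1)$-simplex in general position, and let $1\le s\le d/2$. The following are equivalent.
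\begin{enumerate}
\item $\ell_s=0$.
\item $\ell_0=\ell_1=\dots=\ell_s=0$.
\item Every interior face with at most $s$ vertices has zero self-intersection.
\item $\int x^\varphi=0$ for every repetitive selection $\varphi$ with $|F_\varphi|\le s$.
\end{enumerate}
For $s=\lfloor d/2\rfloor$, each of these conditions is equivalent to $\ell(\Gamma;z)=0$.
\end{theorem}

\noindent For $d=3$ only interior vertices are tested, so the triforce passes vacuously. For $d=4$ and $5$ one also tests the interior edges, which are the main tool of \cite{dMGPSS}. The equivalence of (1) and (2) has the following purely enumerative consequence.

\begin{corollary}\label{cor:zeros}
The local $h$-vector of a geometric triangulation of a simplex has no internal zeros: if $i<j<k$ and $\ell_i\ell_k\ne0$, then $\ell_j\neq0$. The same holds for the local $h$-vector relative to any face.
\end{corollary}

It is natural to ask for a criterion that looks at each face alone, rather than at its star, such as a list of forbidden patterns of carriers. There is no such criterion, even if it may use the exact coordinates of the face.

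\begin{theorem}\label{thm:nonlocal}
In dimension $11$, and in every dimension at least $13$, there is a geometric triangulation $\Gamma$ of a simplex with $\ell(\Gamma;z)\ne0$ such that each facet of $\Gamma$ is a facet of some geometric triangulation of the same simplex with vanishing local $h$-polynomial.
\end{theorem}

The closest earlier work in arbitrary dimension is that of Larson, Payne, and Stapledon \cite{LPS1,LPS2}. They found conditions on individual faces that are necessary for vanishing, and applied them to the monodromy conjecture. By Theorem~\ref{thm:nonlocal}, no collection of such conditions is sufficient in all dimensions. Selyanin \cite{Selyanin} solved the related problem for Newton numbers of convex polytopes.

For regular triangulations, Corollary~\ref{cor:zeros} follows from unimodality \cite{Stanley92,KS}, and condition (3) is what the relative Hodge--Riemann relations \cite{Karu} suggest. Athanasiadis asked whether unimodality holds for all vertex-induced triangulations, a class containing the geometric ones \cite[Question~3.5]{Ath}. Larson and Stapledon \cite{LS} proved $\ell_1\le\ell_2$ for this class when $d\geq 3$. They also proved that the Hodge--Riemann forms on the generic local face module are anisotropic for $d\le4$, and that anisotropy fails in general. Theorem~\ref{thm:main} is a weak form of anisotropy that survives in every dimension. Corollary~\ref{cor:zeros} is false for quasi-geometric triangulations \cite{JKMS}.

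Our proof uses no Lefschetz theorem. We write $\ell(\Gamma;z)$ as a count of sign patterns and replace each sign condition by a rational function of the coordinates. The resulting sum collapses to a combination of the numbers in (4). A single linear functional then turns all of the rational functions back into sign conditions.

\section{Preliminaries}

All triangulations below are geometric. We identify $\Gamma$ with the fan over it, which subdivides $\R^d_{\ge0}$, and we identify faces with their vertex sets.

Suppose the nonzero $a_{vi}$ are perturbed slightly. Faces stay nondegenerate and disjoint faces stay disjoint, so the induced simplexwise linear map $\Delta\to\Delta$ is injective. It sends each face of $\Delta$ into itself, so it is also surjective. Hence every triangulation can be put in general position.

\subsection{Intersection numbers}

Extend $\Gamma$ to a complete simplicial fan $\Sigma$ with cones
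\[
G\cup\{-e_i:i\in S\},\qquad G\in\Gamma,\quad S\cap\sigma(G)=\varnothing.
\]
These form a complete fan because every vector is uniquely a difference of nonnegative vectors with disjoint supports. The maximal cones are $E\cup\{-e_i:i\notin U\}$, where $U\subseteq[d]$ and $E$ is a facet of $\Gamma_U$. This includes the case $U=E=\varnothing$.

Let $x_v$ (resp.\ $\bar x_i$) be the function on $\R^d$ that is linear on each cone, equals $1$ at $a_v$ (resp.\ $-e_i$), and vanishes on the other rays. The coordinate functions are
\[
t_i=\theta_i-\bar x_i,\qquad\text{where }\theta_i=\sum_va_{vi}x_v.
\]
For a homogeneous polynomial $f$ in the $x_v$ and $\bar x_i$, let $f_T$ be the polynomial in $t$ that agrees with $f$ on the maximal cone $T$, and set
\[
\int f=\sum_T\frac{f_T}{|\det T|\prod_{u\in T}\lambda_{T,u}}.
\]
The poles from the two cones on either side of a wall cancel, so $\int f$ is a polynomial in $t$, homogeneous of degree $\deg f-d$ \cite{Brion}. Thus it is a constant when $\deg f=d$, and zero when $\deg f<d$. Since $\int t_ig=t_i\int g$, we have
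\begin{equation}\label{eq:kill}
\int t_ig=0\qquad\text{whenever }\deg g=d-1.
\end{equation}
If $F$ is interior, then $x_F$ vanishes outside $\R^d_{>0}$. So this definition extends \eqref{eq:int}, and $\theta_ix_F=t_ix_F$.

\begin{remark}\label{rem:cone}
Suppose $F$ is interior and $v\in F$ is the only vertex of its closed star whose carrier contains $i$. Then $a_{vi}x_vx_F=t_ix_F$, so $F$ has zero self-intersection by \eqref{eq:kill}.
\end{remark}

\subsection{Two descriptions of the local $h$-polynomial}

The elements $\theta_1,\dots,\theta_d$ form a special linear system of parameters for the face ring $\R[\Gamma]$, in the sense of Stanley. His theorem therefore applies.

\begin{theorem}[{\cite[Theorem~4.6]{Stanley92}}]\label{thm:stanley}
The ideal of $\R[\Gamma]/(\theta_1,\dots,\theta_d)$ generated by the $x_F$, for $F$ interior, has Hilbert series $\ell(\Gamma;z)$.
\end{theorem}

For the second description, fix a generic $t\in\R^d_{>0}$. For a facet $E$ of $\Gamma_U$, let $\lambda_{E,v}$, $v\in E$, be the coordinates of $t_U=\sum_{i\in U}t_ie_i$ in the basis $(a_v)_{v\in E}$ of $\R^U$. Put $P(E)=\{v\in E:\lambda_{E,v}>0\}$.

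\begin{lemma}\label{lem:count}
With $E$ running over the facets of $\Gamma_U$, we have
\[
\ell(\Gamma;z)=\sum_{U\subseteq[d]}(-z)^{d-|U|}\sum_Ez^{|P(E)|}.
\]
\end{lemma}

\begin{proof}
Start in the relative interior of a cone $G$ of $\Gamma_U$ and move slightly in the direction $t_U$. One enters the interior of a unique maximal cone $E$, characterized by $E\smallsetminus P(E)\subseteq G\subseteq E$. These intervals therefore partition $\Gamma_U$, and so $h(\Gamma_U;z)=\sum_Ez^{|U|-|P(E)|}$. Now substitute in \eqref{eq:def} and use $\ell(\Gamma;z)=z^d\ell(\Gamma;1/z)$.
\end{proof}

\subsection{Refinements, joins, and flips}\label{sec:ops}

The local $h$-polynomial relative to a face $G$ is
\[
\ell(\Gamma,G;z)=\sum_{U\supseteq\sigma(G)}(-1)^{d-|U|}h(\lk_{\Gamma_U}G;z).
\]
It equals $\ell(\Gamma;z)$ for $G=\varnothing$, and it is multiplicative under joins. For the trivial triangulation it vanishes unless $G=\Delta$. In particular, the join of any triangulation with a point has vanishing local $h$-polynomial. If $G\in\Gamma$ is itself a face of $\Delta$, then projecting its link along $G$ gives a triangulation of the opposite face, with local $h$-polynomial $\ell(\Gamma,G;z)$.

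If $\Gamma'$ refines $\Gamma$, and $\Gamma'_G$ is its restriction to $G\in\Gamma$, then \cite[Corollary~4.7]{KS} gives
\begin{equation}\label{eq:refine}
\ell(\Gamma';z)=\sum_{G\in\Gamma}\ell(\Gamma'_G;z)\,\ell(\Gamma,G;z).
\end{equation}
For example, stellar subdivision at a point in the relative interior of $G$ adds
\begin{equation}\label{eq:stellar}
(z+\dots+z^{|G|-1})\,\ell(\Gamma,G;z)
\end{equation}
to the local $h$-polynomial.

Finally, let $Z$ be a set of $d+1$ vertices that span $\R^d$ and whose linear relation has no zero coefficient. Split it as $Z_+\sqcup Z_-$ by the signs of the coefficients. The families $\{Z\smallsetminus u:u\in Z_+\}$ and $\{Z\smallsetminus u:u\in Z_-\}$ are triangulations of the cone spanned by $Z$. They agree on its boundary, and their $h$-polynomials are $1+z+\dots+z^{|Z_\pm|-1}$. If $\Gamma$ contains one of them, we may \emph{flip} it to the other. This leaves the restriction to $\partial\Delta$ unchanged, so it changes $\ell(\Gamma;z)$ by the difference of these two polynomials.

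\section{Sign patterns and rational functions}

Let $M=(m_{uj})$ be a $(d+1)\times d$ matrix with nonnegative entries in an ordered field, and with rows $m_0,\dots,m_d$. Let $c_u$ be $(-1)^u$ times the minor obtained by deleting row $u$, so that $\sum_uc_um_u=0$. We call $M$ \emph{nondegenerate} if no $c_u$ vanishes.

\begin{definition}
For nondegenerate $M$ and $\eta=(\eta_0,\dots,\eta_d)\in\{\pm1\}^{d+1}$, set
\[
\chi_\eta(M)=\begin{cases}1&\text{if all }\eta_uc_u>0,\\-1&\text{if all }\eta_uc_u<0,\\0&\text{otherwise,}\end{cases}
\qquad
\Omega_\eta(M)=\frac{\prod_{j=1}^d\bigl(\sum_{u:\eta_u=1}c_um_{uj}\bigr)}{\prod_{u=0}^d\eta_uc_u}.
\]
\end{definition}

\noindent Both quantities are unchanged when a row is multiplied by a positive scalar. Both change sign when $\eta$ is replaced by $-\eta$; for $\Omega$ this uses $\sum_uc_um_{uj}=0$.

\begin{proposition}\label{prop:transfer}
Let $y_1,\dots,y_n$ be positive real numbers that are algebraically independent over $\Q$. There is a $\Q$-linear map $\Lambda\colon\Q(y_1,\dots,y_n)\to\Q$ such that
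\[
\Lambda(\Omega_\eta(M))=\chi_\eta(M)
\]
for every $\eta$ and every nondegenerate $M$ whose nonzero entries are distinct members of $\{y_1,\dots,y_n\}$.
\end{proposition}

\noindent The point is that $\Lambda$ does not depend on $M$ or $\eta$. Encoding a region by a rational function is the idea behind canonical forms of positive geometries \cite{ABL}, and $\Lambda$ will be an iterated residue in the spirit of Jeffrey and Kirwan \cite{JK}. We use no results from these theories.

\subsection{Varying one entry}

We first match the poles of $\Omega$ with the jumps of $\chi$. Suppose the entries of $M$ are positive and algebraically independent over $\Q$. Single out an entry $y=m_{vi}$, and suppose $\eta_v=-1$. Then $c_v$ does not involve $y$, and for $w\ne v$ we can write
\[
c_w=b_w(y-p_w),
\]
where $b_w\ne0$ and $p_w$ lie in the field generated by the other entries. Let $M^\circ$ be obtained from $M$ by replacing $y$ with $0$. For $w\ne v$, let $M^w$ be obtained from $M^\circ$ by replacing row $w$ with $e_i$, and let $\eta^w$ be obtained from $\eta$ by replacing $\eta_w$ with $-1$.

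\begin{lemma}\label{lem:entry}
The $p_w$ are nonzero and distinct, the matrices $M^\circ$ and $M^w$ are nondegenerate, and
\begin{align}
\Omega_\eta(M)&=\Omega_\eta(M^\circ)+\sum_{w\ne v}\frac{y}{y-p_w}\,\eta_w\Omega_{\eta^w}(M^w),\label{eq:Om}\\
\chi_\eta(M)&=\chi_\eta(M^\circ)+\sum_{w:\,0<p_w<y}\eta_w\chi_{\eta^w}(M^w).\label{eq:chi}
\end{align}
Moreover, $\chi_{\eta^w}(M^w)=0$ if $p_w<0$.
\end{lemma}

\begin{proof}
Treat $y$ as a variable. A determinant of size $d\ge2$ with one zero entry and all other entries independent is nonzero. Hence $p_w\ne0$ and $M^\circ$ is nondegenerate. If two of the $p_w$ coincided, then at that value of $y$ there would be a nontrivial relation among $d-1$ rows. Deleting column $i$ would give a vanishing minor that does not involve $y$, which is impossible.

At $y=p_w$, the relation among the rows reads
\[
\sum_{u\ne w}c_u(p_w)\,m_u^\circ+c_vp_w\,e_i=0,
\]
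where $m_u^\circ$ is row $u$ of $M^\circ$. This is a relation among the rows of $M^w$. The signed minor of $M^w$ in position $w$ is $c_w(0)=-b_wp_w\ne0$. So the signed minors of $M^w$ are
\begin{equation}\label{eq:minors}
\kappa c_u(p_w)\ \text{ in position }u\ne w,\qquad \kappa c_vp_w\ \text{ in position }w,
\end{equation}
where $\kappa=-b_w/c_v$. None of them vanishes.

Let $N(y)$ be the numerator of $\Omega_\eta(M)$. Since $\eta_v=-1$, it involves $y$ only through the $c_u$, so it has degree at most $d$. The denominator has degree $d$, with simple roots $p_w$. Thus $\Omega_\eta(M)/y$ is the sum of its polar parts at $0$ and at the $p_w$. Its residue at $0$ is $\Omega_\eta(M^\circ)$, and its residue at $p_w$ is
\[
\frac{N(p_w)}{\eta_wb_wp_w\prod_{u\ne w}\eta_uc_u(p_w)}.
\]
On the other hand, \eqref{eq:minors} and $c_w(p_w)=0$ give
\[
\Omega_{\eta^w}(M^w)=\frac{\kappa^dN(p_w)}{\kappa^{d+1}(-c_vp_w)\prod_{u\ne w}\eta_uc_u(p_w)}=\frac{N(p_w)}{b_wp_w\prod_{u\ne w}\eta_uc_u(p_w)}.
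\]
This proves \eqref{eq:Om}.

As the entry increases, $\chi_\eta$ can change only at the points $p_w$. It changes at $p_w$ exactly when the numbers $\eta_uc_u(p_w)$, $u\ne w$, all have the same sign. Whichever sign that is, the jump is $\sgn(\eta_wb_w)$. Now multiply the minors \eqref{eq:minors} by the signs $\eta^w$. In position $v$ we get $b_w$, and in position $w$ we get $b_wp_w$. Hence $\chi_{\eta^w}(M^w)$ is nonzero exactly when $p_w>0$ and there is a jump at $p_w$, and then it equals $\sgn(b_w)$. This proves \eqref{eq:chi} and the last assertion.
\end{proof}

\subsection{Infinitesimal entries}

Lemma~\ref{lem:entry} creates zero entries. To apply it repeatedly, we fill them with infinitesimals.

Order the group $\bigoplus_{j\ge1}\Z$ by the sign of the last nonzero coordinate. For a subfield $K\subset\R$, let $K((\eps))$ be the field of Hahn series $\sum_\gamma f_\gamma\eps^\gamma$, with coefficients in $K$ and well-ordered support in this group. The \emph{valuation} of a series is its least exponent, and the field is ordered by the sign of the corresponding coefficient. It contains positive infinitesimals $\eps_1,\eps_2,\dots$, each smaller than every power of the preceding one. Write $\ct f=f_0$ for the constant term, and write $f\approx g$ if $f-g$ is infinitesimal. Recall that the geometric series in an infinitesimal converges, with each monomial $\eps^\gamma$ occurring in finitely many terms.

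\begin{lemma}\label{lem:trop}
If the entries of $M$ are distinct members of $\{\eps_1,\eps_2,\dots\}$, then $\Omega_\eta(M)\approx\chi_\eta(M)$. In particular, $\ct\Omega_\eta(M)=\chi_\eta(M)$.
\end{lemma}

\begin{proof}
Each column of the matrix $(c_um_{uj})$ sums to zero, so the least valuation in that column is attained at least twice. Join row $u$ to column $j$ when it is attained at $(u,j)$. A cycle in this bipartite graph would give a vanishing alternating sum of valuations of distinct entries of $M$, which is impossible. The graph has $2d+1$ nodes and at least $2d$ edges, so it is a tree, and every column has exactly two neighbors.

We may therefore view the columns as the edges of a tree $\tau$ on $\{0,\dots,d\}$. The two leading terms in each column cancel, so $u\mapsto\sgn(c_u)$ is a proper $2$-coloring of $\tau$.

Put $\mu_j=\max_u|c_um_{uj}|$. The matrix $(c_um_{uj}/\mu_j)$ is infinitesimally close to an oriented incidence matrix of $\tau$. Deleting row $0$ and taking the determinant gives
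\[
\prod_uc_u\Big/\prod_j\mu_j\approx\pm1.
\]
The $j$th factor of the numerator of $\Omega_\eta(M)$, divided by $\mu_j$, is $\approx\pm1$ if $\eta$ takes different values at the ends of edge $j$, and is $\approx0$ otherwise. A tree has only two proper $2$-colorings. So $\Omega_\eta(M)\approx\pm1$ if $\eta=\pm\sgn(c)$, and $\Omega_\eta(M)\approx0$ otherwise. When $\eta=\sgn(c)$, every factor in $\Omega_\eta(M)$ is positive. The case $\eta=-\sgn(c)$ follows by antisymmetry.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Let $K_k=\Q(y_1,\dots,y_k)\subset\R$. Each element of $K_k$ is $f(y_k)$ for a unique rational function $f\in K_{k-1}(Y)$. Define a $K_{k-1}$-linear map $\rho_k\colon K_k\to K_{k-1}$ by
\[
\rho_k(f(y_k))=\sum_{p\in K_{k-1},\ p<y_k}\operatorname*{Res}_{Y=p}\frac{f(Y)}{Y}\,dY.
\]
The sum is finite, and $\rho_k$ is the identity on $K_{k-1}$. Applied to coefficients, $\rho_k$ gives a $K_{k-1}((\eps))$-linear map $K_k((\eps))\to K_{k-1}((\eps))$ that commutes with $\ct$. Put $\Lambda_k=\rho_1\circ\dots\circ\rho_k$ and $\Lambda=\Lambda_n$.

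For $y=y_k$ and $p\in K_{k-1}((\eps))$, we have
\begin{equation}\label{eq:rho}
\rho_k\Bigl(\frac y{y-p}\Bigr)\in\{0,1\},\quad\text{and for $p>0$ the value is $1$ exactly when $p<y$.}
\end{equation}
Indeed, if $p$ has negative valuation, then $y/(y-p)=-\sum_{r\ge1}y^rp^{-r}$, and the value is $0$. Otherwise $p\approx p_0$ for some $p_0\in K_{k-1}$, and
\[
\frac y{y-p}=\sum_{r\ge0}(p-p_0)^r\frac{y}{(y-p_0)^{r+1}}.
\]
The value is then $1$ if $p_0<y$, and $0$ if $p_0>y$.

Call a nondegenerate matrix \emph{$k$-admissible} if its nonzero entries are distinct members of $\{y_1,\dots,y_k,\eps_1,\eps_2,\dots\}$. We show by induction on $k$ that
\[
\Lambda_k(\ct\Omega_\eta(M))=\chi_\eta(M)
\]
for all $\eta$ and all $k$-admissible $M$. The case $k=n$ contains the proposition.

We may assume that $M$ has no zero entries. To see this, replace a zero entry by $\eps_r$, with $r$ larger than every index used so far. The $c_u$ were nonzero, so their signs do not change. The new value of $\Omega_\eta$ is a power series in $\eps_r$ whose term of order zero is the old value, so $\ct\Omega_\eta$ does not change either.

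The case $k=0$ is now Lemma~\ref{lem:trop}. Let $k>0$. If $y_k$ does not occur in $M$, the claim follows from the induction hypothesis. Otherwise $y_k=m_{vi}$ for some $v$ and $i$, and by antisymmetry we may assume $\eta_v=-1$. The matrices $M^\circ$ and $M^w$ of Lemma~\ref{lem:entry} are $(k-1)$-admissible, once the row $e_i$ of $M^w$ is scaled by an unused $\eps_r$. Apply $\rho_k$ to \eqref{eq:Om}, and then apply $\Lambda_{k-1}\circ\ct$. By induction,
\[
\Lambda_k(\ct\Omega_\eta(M))=\chi_\eta(M^\circ)+\sum_{w\ne v}\rho_k\Bigl(\frac{y_k}{y_k-p_w}\Bigr)\eta_w\chi_{\eta^w}(M^w).
\]
The terms with $p_w<0$ vanish by Lemma~\ref{lem:entry}. By \eqref{eq:rho} and \eqref{eq:chi}, the right side is $\chi_\eta(M)$.
\end{proof}

\section{The vanishing criterion}

We now express the local $h$-polynomial in terms of repetitive selections. For a map $\psi$ from a subset $U\subseteq[d]$ to the vertex set $V$ of $\Gamma$, write
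\[
a^\psi=\prod_{j\in U}a_{\psi(j)j},\qquad x^\psi=\prod_{j\in U}x_{\psi(j)},\qquad n_v(\psi)=|\psi^{-1}(v)|.
\]
When $U=[d]$, the function $a^\psi x^\psi$ is nonzero exactly when $\psi$ is a selection.

\begin{proposition}\label{prop:formula}
Let $\Gamma$ be in general position. There is a $\Q$-linear map $\Lambda$ from the field generated by the $a_{vi}$ to $\Q$ such that
\[
\ell(\Gamma;z)=\sum_{\varphi}(-1)^{d-|F_\varphi|}\,\Lambda\Bigl(a^\varphi\int x^\varphi\Bigr)\prod_{v\in F_\varphi}\bigl(z+z^2+\dots+z^{n_v(\varphi)-1}\bigr),
\]
where $\varphi$ runs over the repetitive selections.
\end{proposition}

\begin{proof}
Choose $t\in\R^d_{>0}$ so that its coordinates and the nonzero $a_{vi}$ are together algebraically independent. Let $\Lambda$ be the map that Proposition~\ref{prop:transfer} gives for these numbers.

Let $E$ be a facet of $\Gamma_U$. Let $M$ be the matrix with $m_0=t$ whose other rows are the $a_v$, $v\in E$, and the $e_i$, $i\notin U$. Order these $d$ rows so that their determinant $\delta_E$ is positive. Each row $e_i$ can be rescaled to the vector representing the $i$th vertex of $\Delta$, which is not in $E$. So Proposition~\ref{prop:transfer} applies to $M$. The signed minors of $M$ are $\delta_E$ at $t$, $-\delta_E\lambda_{E,v}$ at $a_v$, and $-\delta_Et_i$ at $e_i$.

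Given $P\subseteq E$, let $\eta$ be $-1$ on the rows $a_v$, $v\in P$, and on the rows $e_i$, and let it be $1$ elsewhere. Then $\chi_\eta(M)$ is $1$ if $P=P(E)$ and $0$ otherwise, while
\[
\Omega_\eta(M)=(-1)^{|E\smallsetminus P|}\,\frac{\prod_{j\in U}\bigl(\sum_{v\in P}a_{vj}\lambda_{E,v}\bigr)}{\delta_E\prod_{v\in E}\lambda_{E,v}}.
\]
By Lemma~\ref{lem:count}, $\ell(\Gamma;z)$ is therefore obtained by applying $\Lambda$ to the coefficients of
\[
R(z)=\sum_U(-z)^{d-|U|}\sum_E\frac{1}{\delta_E\prod_{v\in E}\lambda_{E,v}}\sum_{P\subseteq E}(-1)^{|E\smallsetminus P|}z^{|P|}\prod_{j\in U}\Bigl(\sum_{v\in P}a_{vj}\lambda_{E,v}\Bigr).
\]

It remains to compute $R(z)$. Expand the last product as a sum over maps $\psi\colon U\to P$, and sum over $P$ first. A map $\psi\colon U\to E$ with image $F$ receives the weight
\[
\sum_{F\subseteq P\subseteq E}(-1)^{|E\smallsetminus P|}z^{|P|}=z^{|F|}(z-1)^{|U|-|F|}=\prod_v\pi_{n_v(\psi)},
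\]
where $\pi_0=1$ and $\pi_n=z(z-1)^{n-1}$ for $n\ge1$. Put
\[
g_U=\sum_{\psi\colon U\to V}a^\psi x^\psi\prod_v\pi_{n_v(\psi)}.
\]
Consider the maximal cone of $\Sigma$ given by a facet of $\Gamma_{U'}$. The function $g_U$ vanishes on this cone unless $U\subseteq U'$, and $\prod_{i\notin U}\bar x_i$ vanishes on it unless $U'\subseteq U$. Hence the sum over $E$ in $R(z)$ is exactly $\int g_U\prod_{i\notin U}\bar x_i$. By \eqref{eq:kill}, we may replace each $\bar x_i$ by $\theta_i$. This gives
\[
R(z)=\int\sum_Ug_U\prod_{i\notin U}(-z\theta_i)=\int\sum_{\varphi\colon[d]\to V}a^\varphi x^\varphi\prod_vq_{n_v(\varphi)},
\]
where $q_n=\sum_{k=0}^n\binom nk\pi_k(-z)^{n-k}$. Here $k$ counts the elements of a fiber of $\varphi$ that lie in $U$.

We have $q_0=1$. For $n\ge1$, the binomial theorem gives
\[
q_n=(-z)^n+\frac z{z-1}\bigl((-1)^n-(-z)^n\bigr)=(-1)^{n-1}(z+z^2+\dots+z^{n-1}).
\]
In particular $q_1=0$, so only repetitive selections contribute. Applying $\Lambda$ gives the formula.
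\end{proof}

\begin{remark}
The map $\Lambda$ cannot be omitted. For a segment with vertices $e_1,v,w,e_2$, in this order, one finds $R(z)=2z\,a_{v1}a_{w2}/(a_{v1}a_{w2}-a_{v2}a_{w1})$, whereas $\ell(\Gamma;z)=2z$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). Let $F$ be interior with $|F|\le s$, and let $x^\alpha$ be a multiple of $x_F^2$ of degree $d$. Since $|F|\le s\le d-|F|$, we can write $x^\alpha=(x_Fx^\beta)(x_Fx^\gamma)$ with the first factor of degree $s$. By Theorem~\ref{thm:stanley}, $x_Fx^\beta=\sum_i\theta_ig_i$ in $\R[\Gamma]$, with each $g_i$ of degree $s-1$. Since $x_F$ vanishes outside the positive orthant, $x^\alpha=\sum_it_ig_ix_Fx^\gamma$ as functions on $\R^d$. So $\int x^\alpha=0$ by \eqref{eq:kill}, and (3) holds.

Next, (3) implies (4), because $x_{F_\varphi}^2$ divides $x^\varphi$ when $\varphi$ is repetitive.

Assume (4). The term of $\varphi$ in Proposition~\ref{prop:formula} is divisible by $z^{|F_\varphi|}$, and it vanishes if $|F_\varphi|\le s$. Hence $z^{s+1}$ divides $\ell(\Gamma;z)$, which is (2).

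Clearly (2) implies (1). The last assertion follows from $\ell_j=\ell_{d-j}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zeros}]
Put $\Gamma$ in general position, and suppose $\ell_j=0$ with $i<j<k$. If $j\le d/2$, then $\ell_i=0$ by Theorem~\ref{thm:main}. If $j>d/2$, then $\ell_{d-j}=0$, and so $\ell_k=\ell_{d-k}=0$.

Now let $G$ be a nonempty face of $\Gamma$. Let $S$ be a simplex with one vertex $v'$ for each $v\in G$, and refine $\Gamma*S$ to $\Gamma'$ by stellar subdivision of each edge $\{v,v'\}$. In \eqref{eq:refine}, only faces $H\cup S$ with $H\in\Gamma$ can contribute. The restriction of $\Gamma'$ to such a face is a join of bisected edges and points, and there are no points only when $H=G$. Hence $\ell(\Gamma';z)=z^{|G|}\ell(\Gamma,G;z)$, and the relative statement follows from the first one.
\end{proof}

\section{Individual faces in high dimensions}

We prove Theorem~\ref{thm:nonlocal} by first constructing a triangulation of the $5$-simplex that has the required property for all facets but one. We then join two copies and break up the exceptional facet. We repeatedly use that a triangulation of a triangle without interior vertices has vanishing local $h$-polynomial, since $\ell_1=\ell_2$ counts the interior vertices.

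\subsection{Dimension 5}

Let $\Delta_0$ be the simplex on the basis $e_1,e_2,e_3,f_1,f_2,f_3$ of $\R^6$. For $\{i,j,k\}=\{1,2,3\}$, put
\[
v_i=e_j+e_k+f_i.
\]
Let $W=\{f_1,f_2,f_3\}$ and $N=\{v_1,v_2,v_3\}\cup W$. If $A$ is any triangulation of $\Delta_0$ on these nine vertices, then $W$ is a face of $A$. Its link projects to a triangulation of a triangle without interior vertices, so
\begin{equation}\label{eq:W}
\ell(A,W;z)=0.
\end{equation}

Let $\Theta_{ijk}$ be obtained from $\Delta_0$ by stellar subdivision at $v_i$, then $v_j$, then $v_k$. When we subdivide at $v_i$, in any of the three positions, its carrier $\{e_j,e_k,f_i\}$ is still a face. Projection along this face sends $v_j$ and $v_k$ to $e_i+f_j$ and $e_i+f_k$, so the projected link has no interior vertices. By \eqref{eq:stellar}, we get $\ell(\Theta_{ijk};z)=0$.

\begin{lemma}\label{lem:gadget}
There is a triangulation $\Gamma_0$ of $\Delta_0$ on these nine vertices such that $\ell(\Gamma_0;z)=z^3$, the set $N$ is a facet, and every other facet is a facet of some $\Theta_{ijk}$.
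\end{lemma}

\begin{proof}
The seven vectors of $Z=N\cup\{e_1\}$ span $\R^6$ and satisfy
\[
f_1+v_2+v_3=f_2+f_3+v_1+2e_1.
\]
A stellar subdivision at $v$ affects only the facets containing the carrier of $v$, and in these it substitutes $v$ for one vertex of the carrier. The table lists facets of the $\Theta_{ijk}$, with the substitutions that produce them from $\Delta_0$.
\[
\begin{array}{c|c|l}
\text{facet}&\text{triangulation}&\text{substitutions}\\\hline
Z\smallsetminus f_1&\Theta_{123}&f_1\to v_1,\ e_3\to v_2,\ e_2\to v_3\\
Z\smallsetminus v_2&\Theta_{123}&e_3\to v_1,\ e_2\to v_3\\
Z\smallsetminus v_3&\Theta_{123}&e_2\to v_1,\ e_3\to v_2\\
Z\smallsetminus f_2&\Theta_{213}&f_2\to v_2,\ e_3\to v_1,\ e_2\to v_3\\
Z\smallsetminus f_3&\Theta_{312}&f_3\to v_3,\ e_2\to v_1,\ e_3\to v_2\\
Z\smallsetminus v_1&\Theta_{213}&e_3\to v_2,\ e_2\to v_3
\end{array}
\]
By the first three rows, we can flip $Z$ in $\Theta_{123}$. Let $\Gamma_0$ be the result. The flip replaces three facets by four, so $\ell(\Gamma_0;z)=z^3$. The new facets are $N=Z\smallsetminus e_1$ and those in the last three rows.
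\end{proof}

\subsection{Dimension 11}

\begin{proof}[Proof of Theorem~\ref{thm:nonlocal}]
Take a second copy of the objects above, marked by primes, and work in the $11$-simplex $\Delta_0*\Delta_0'$. Put
\[
o=f_1+f_2+f_3+f_1'+f_2'+f_3'.
\]
For triangulations $A$ and $A'$ on the two sets of nine vertices, let $A\star A'$ be the stellar subdivision of $A*A'$ at $o$. By \eqref{eq:stellar} and \eqref{eq:W},
\[
\ell(A\star A';z)=\ell(A;z)\,\ell(A';z).
\]
Let $\Gamma=\Gamma_0\star\Gamma_0'$, so that $\ell(\Gamma;z)=z^6$. Each facet of $\Gamma$ lies in a facet $T\cup T'$ of $\Gamma_0*\Gamma_0'$.

\medskip
\noindent\textbf{Case 1:} \textit{$T\ne N$ or $T'\ne N'$.}
By symmetry, assume $T\ne N$. By Lemma~\ref{lem:gadget}, $T$ is a facet of some $\Theta_{ijk}$. The given facet of $\Gamma$ is then a facet of $\Theta_{ijk}\star\Gamma_0'$, whose local $h$-polynomial vanishes.

\medskip
\noindent\textbf{Case 2:} \textit{$T=N$ and $T'=N'$.}
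There are six such facets, obtained from $N\cup N'$ by substituting $o$ for a vertex of $W\cup W'$. Permuting the indices in either factor, and exchanging the factors, gives symmetries of the simplex that permute these six transitively. So it suffices to treat
\[
T_*=\{v_1,v_2,v_3,o,f_2,f_3\}\cup N'.
\]

Let $\Phi_0$ be the stellar subdivision of $\Theta_{123}*W'$ at $o$, a triangulation of the $8$-simplex $\Delta_0*W'$. The ten vectors of $Y=(Z\smallsetminus f_1)\cup\{o\}\cup W'$ satisfy
\[
o+v_2+v_3=2f_2+2f_3+v_1+2e_1+f_1'+f_2'+f_3'.
\]
The facet $(Z\smallsetminus f_1)\cup W'=Y\smallsetminus o$ of $\Theta_{123}*W'$ is not affected by the subdivision at $o$. Substituting $o$ for $f_1$ in $(Z\smallsetminus v_2)\cup W'$ and $(Z\smallsetminus v_3)\cup W'$ shows that $Y\smallsetminus v_2$ and $Y\smallsetminus v_3$ are also facets of $\Phi_0$. So we can flip $Y$. The resulting triangulation $\Phi$ agrees with $\Phi_0$ on the boundary of $\Delta_0*W'$, and it has the facet
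\[
Y\smallsetminus e_1=\{v_1,v_2,v_3,o,f_2,f_3\}\cup W'.
\]

Now take the join $\Delta_0*\Gamma_0'$, with $\Delta_0$ unsubdivided, and refine it by subdividing its face $\Delta_0*W'$ according to $\Phi$. Explicitly, for $H\in\Gamma_0'$, triangulate $\Delta_0*H$ as the join of $H\smallsetminus W'$ with the restriction of $\Phi$ to $\Delta_0*(H\cap W')$. Call the result $\Psi$. Taking $H=N'$ shows that $T_*$ is a facet of $\Psi$. By \eqref{eq:refine} and multiplicativity,
\[
\ell(\Psi;z)=\sum_{H\in\Gamma_0'}\ell(\Psi_{\Delta_0*H};z)\,\ell(\Gamma_0',H;z).
\]
Every term vanishes. If $H\not\subseteq W'$, then $\Psi_{\Delta_0*H}$ is a join with a point. If $H\subsetneq W'$, then $\Delta_0*H$ is a proper face of $\Delta_0*W'$ that does not contain $o$, so $\Psi_{\Delta_0*H}=\Theta_{123}*H$. In both situations the first factor is zero. If $H=W'$, the second factor is zero by \eqref{eq:W}. Hence $\ell(\Psi;z)=0$.

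\medskip
This proves the theorem in dimension $11$. For dimension $11+r$ with $r\ge2$, join all of these triangulations with the stellar subdivision of an $(r-1)$-simplex at an interior point. This multiplies each local $h$-polynomial by $z+\dots+z^{r-1}\neq0$.
\end{proof}

We have not determined the least dimension in which Theorem~\ref{thm:nonlocal} holds. Theorem~\ref{thm:main} recognizes the triangulations with vanishing local $h$-polynomial, but it does not generate them by moves, as \cite{dMGPSS} does in dimensions 2 and 3. Its proof uses real coordinates, and we do not know whether it extends to all vertex-induced triangulations.

\end{document}
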